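\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the quadratic bound for strongly equitable DP coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly equitable DP coloring is a version of DP coloring that restricts the sizes of the color classes. Kierstead, Kostochka and Xiang introduced it and proved that a graph with maximum degree $\Delta$ is strongly equitably DP $k$-colorable whenever $k\ge 3\Delta^2$. We give a short proof of their theorem, with the same bound. It uses only greedy coloring and Hall's Theorem.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. For a graph $G=(V,E)$, we write $|G|$ for its order, $\Delta(G)$ for its maximum degree, and $N(v)$ for the set of neighbors of a vertex $v$. For $S\subseteq V$, put $N(S):=\bigcup_{v\in S}N(v)$. Throughout, $k$ is a positive integer.

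The aim of this note is to simplify the proof of Theorem~\ref{thm:main} below. We first recall its background and the definitions needed to state it.

\subsection{Equitable and equitable list colorability}

A proper $k$-coloring is \emph{equitable} when no two of its $k$ classes differ in size by more than one. The subject starts with the following result.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HSz}, 1970]\label{thm:HSz}
If $k>\Delta(G)$, then $G$ has an equitable $k$-coloring.
\end{thm}

In the list version, due to Kostochka, Pelsmajer and West~\cite{KPW}, each vertex takes a color from its own list of $k$ colors, and no color may be used more than $\lceil |G|/k\rceil$ times. They conjectured that $k>\Delta(G)$ still suffices; see~\cite{KK} for partial results and~\cite{KKXs} for a survey. Kierstead, Kostochka and Xiang~\cite{KKXp} strengthened the notion by also limiting the number of classes of size $\lfloor |G|/k\rfloor+1$.

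\subsection{DP and strongly equitable DP colorability}

DP coloring is a generalization of list coloring due to Dvo\v r\'ak and Postle~\cite{DP}. A \emph{$k$-cover} $H$ of $G$ assigns a set $H(v)$ of $k$ colors to each vertex $v$, and a matching between $\{u\}\times H(u)$ and $\{v\}\times H(v)$ to each edge $uv$. The sets $H(v)$ may differ from each other, and the matchings need not be perfect. An \emph{$H$-coloring} of $G$ is a choice of colors $f(v)\in H(v)$ such that $(u,f(u))$ and $(v,f(v))$ are not matched for any edge $uv$. For an induced subgraph of $G$, we use the restriction of $H$ without renaming it.

Write $|G|=qk+r$ with $0\le r<k$. Call an $H$-coloring \emph{strongly equitable (SE)} if every color is used at most $q+1$ times, and at most $r$ colors are used exactly $q+1$ times. In particular, no color is used more than $\lceil |G|/k\rceil$ times. Following~\cite{KKX}, $G$ is \emph{SEDP $k$-colorable} if it has an SE $H$-coloring for each of its $k$-covers $H$.

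The analog of Theorem~\ref{thm:HSz} is false here: $K_{\Delta,\Delta}$ is not SEDP $2\Delta$-colorable~\cite[Example~5]{KKX}. However, quadratically many colors are always enough.

\begin{thm}[Kierstead, Kostochka and Xiang~\cite{KKX}, 2026]\label{thm:main}
If $k\ge 3\Delta(G)^2$, then $G$ is SEDP $k$-colorable.
\end{thm}

The only earlier proof that we know is in~\cite[Section~5]{KKX}, and we keep its outer frame. One deletes a set $X$ of $k$ vertices, colors the rest by induction, and gives distinct colors to the vertices of $X$. This reduction goes back to~\cite{KPW}. From~\cite{KKX} we also borrow the idea of placing $\Delta$ independent vertices in $X$ together with all their neighbors.

The difficulty is that the last unused colors may be forbidden at all of the last uncolored vertices. In~\cite{KKX} this is prevented by arranging that the colors forbidden at the special vertices are used up elsewhere in $X$. That requires two invariants, a counting inequality, and a case analysis involving a maximum partial injection. Instead, we give each special vertex a partner and maintain a single condition: the two partners together retain at least $k$ colors. A greedy choice preserves this condition, and at the end it yields Hall's condition for the pairs. That last step is the argument by which Erd\H os, Rubin and Taylor~\cite{ERT} found the choice number of complete multipartite graphs with parts of size two.

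\subsection{Organization}
Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:rem} has a few comments on it.

\subsection{Notation and Hall's Theorem}
Suppose that some vertices of $G$ have been $H$-colored by $f$. A colored vertex $u$ \emph{blocks} the color $\beta$ at a neighbor $v$ if $(u,f(u))$ is matched to $(v,\beta)$. Thus $u$ blocks at most one color at $v$, and at most one choice of $f(u)$ blocks a given color at $v$.

The only result that we use without proof is the following.

\begin{thm}[Hall~\cite{Hall}, 1935]\label{thm:Hall}
Let $(A(w))_{w\in I}$ be a finite family of finite sets such that $\left|\bigcup_{w\in S}A(w)\right|\ge |S|$ for all $S\subseteq I$. Then one can choose pairwise distinct elements $a_w\in A(w)$, $w\in I$.
\end{thm}

\section{Graphs with bounded maximum degree}\label{sec:proof}

In this section, $\Delta\ge0$ and $k\ge1$ are fixed integers with $k\ge3\Delta^2$.

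\begin{lem}\label{lem:ext}
Let $H$ be a $k$-cover of a graph $G$ with $\Delta(G)\le\Delta$ and $|G|\ge k$. Then $G$ has a set $X$ of $k$ vertices such that every $H$-coloring of $G-X$ extends to an $H$-coloring of $G$ that is injective on $X$.
\end{lem}

\begin{proof}
First we choose a set $I=\{x_1,y_1,\dots,x_\Delta,y_\Delta\}$ of $2\Delta$ vertices such that
\begin{equation}\label{eq:pairs}
I\text{ is independent, and } N(x_i)\cap N(y_i)=\emptyset\text{ for all } i.
\end{equation}
Suppose that $i\le\Delta$ and the first $i-1$ pairs are chosen. Let $Z$ consist of their vertices and all neighbors of these vertices, so $|Z|\le(2\Delta-2)(\Delta+1)=2\Delta^2-2$. Pick $x_i\notin Z$. At most $\Delta^2+1$ vertices, including $x_i$, are within distance $2$ of $x_i$. Since $(2\Delta^2-2)+(\Delta^2+1)<|G|$, we can pick $y_i\notin Z$ that is not one of them. This gives \eqref{eq:pairs}.

The set $I\cup N(\{y_1,\dots,y_\Delta\})$ has at most $2\Delta+\Delta^2\le 3\Delta^2\le k$ vertices. Enlarge it to a $k$-set $X$.

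Now take any $H$-coloring of $G-X$. While we extend it, $R$ denotes the set of colors used so far on $X$, and $L(v)$ denotes the set of colors in $H(v)$ that are not currently blocked at $v$. So $|L(v)|\ge k-\Delta$ at all times, and an uncolored vertex $v$ may receive any color in $L(v)\smallsetminus R$. We color $X\smallsetminus I$ one vertex at a time, maintaining
\begin{equation}\label{eq:inv}
|L(x_i)\cup L(y_i)|\ge k\quad\text{for all } i.
\end{equation}
This holds at the start, because $y_i$ has no colored neighbor and so $L(y_i)=H(y_i)$.

\smallskip
\emph{Step 1: Color $X\cap N(I)$.}
Let $v$ be the next vertex. As $|N(I)|\le2\Delta^2$, we have $|R|\le2\Delta^2-1$. We claim that each $w\in N(v)$ rules out at most $\Delta$ colors for $v$, either by blocking them or on account of~\eqref{eq:inv}.

If $w\notin I$, then $w$ blocks at most one color at $v$. Otherwise $w$ is uncolored and belongs to a pair $\{w,w'\}=\{x_i,y_i\}$. By~\eqref{eq:pairs}, $v\notin N(w')$. So coloring $v$ leaves $L(w')$ unchanged and removes at most one color from $L(w)$. This violates~\eqref{eq:inv} for this pair only if $|L(w)\cup L(w')|=k$ and the removed color is in $L(w)\smallsetminus L(w')$. In that case
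\[
|L(w)\smallsetminus L(w')|=k-|L(w')|\le\Delta,
\]
so at most $\Delta$ colors for $v$ cause a violation. This proves the claim.

Pairs containing no neighbor of $v$ are unaffected. Hence at most $(2\Delta^2-1)+\Delta\cdot\Delta<k$ colors of $H(v)$ are excluded, and we give $v$ any other color of $H(v)$.

\smallskip
\emph{Step 2: Color the rest of $X\smallsetminus I$.}
These vertices have no neighbors in $I$, so their colors do not affect~\eqref{eq:inv}. When such a vertex $v$ is reached, $|R|<k-2\Delta\le|L(v)|$, and we give $v$ any color in $L(v)\smallsetminus R$.

\smallskip
\emph{Step 3: Color $I$.}
Now $|R|=k-2\Delta$. For $w\in I$, put $A(w):=L(w)\smallsetminus R$. Then $|A(w)|\ge\Delta$, and $|A(x_i)\cup A(y_i)|\ge2\Delta$ for all $i$ by~\eqref{eq:inv}. The first bound gives Hall's condition for sets $S\subseteq I$ with $|S|\le\Delta$. The second gives it for larger sets $S$, since each of them contains some pair $\{x_i,y_i\}$ and has size at most $2\Delta$. By Theorem~\ref{thm:Hall}, the vertices $w\in I$ can be given distinct colors from their sets $A(w)$. As $I$ is independent, the result is an $H$-coloring of $G$, and it is injective on $X$.
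\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|G|$ that every graph $G$ with $\Delta(G)\le\Delta$ has an SE $H$-coloring for each $k$-cover $H$. Write $|G|=qk+r$ with $0\le r<k$.

If $q=0$, add $k-r$ isolated vertices with arbitrary lists of size $k$, and apply Lemma~\ref{lem:ext}. Here $X$ is the whole vertex set, so we obtain an injective $H$-coloring of $G$. It uses $r$ colors once each, and thus is SE.

If $q\ge1$, take $X$ from Lemma~\ref{lem:ext}. Since $|G-X|=(q-1)k+r$, induction gives an $H$-coloring of $G-X$ in which all classes have size at most $q$, and at most $r$ have size $q$. Extend it to $G$ so that it is injective on $X$. Each class gains at most one vertex, so the extension is SE.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

1. The proof gives a polynomial-time algorithm. Each set $X$ is colored by greedy choices followed by one bipartite matching on the $2\Delta$ vertices of $I$ and their remaining colors.

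\medskip
2. Step 1 really needs partners to have no common neighbor. Suppose that $H(x_i)=H(y_i)$, and a vertex $v$ is joined to both $x_i$ and $y_i$ by the same perfect matching of colors. Then every color of $v$ blocks a common color at $x_i$ and $y_i$, and~\eqref{eq:inv} fails.

\medskip
3. It is asked in~\cite{KKX} whether $O(\Delta)$ colors suffice, and our argument does not settle this. Steps 2 and 3 need only $k\ge2\Delta$. The quadratic bound is used to choose $I$ and $X$, and in Step~1.

\end{document}
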